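\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\hmu}{\hat\mu}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\tr}{tr}

\title{Tuning and aggregation of convex penalized least squares estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to mimic the best of $M$ least squares estimators with arbitrary convex penalties, all computed from the same Gaussian observations with known variance. We construct a selection rule whose prediction error is at most $1+\eps$ times the smallest one, plus a term of order $\sigma\sqrt{\log(M)/\eps}$, at every confidence level. Earlier bounds for such families depend on the dimension, the degrees of freedom or the size of the fitted models. As a consequence, the LASSO and any other convex penalized estimator can be tuned at a logarithmic price, with no assumption on the design or on the mean. We also construct an aggregate whose root mean squared error satisfies an oracle inequality with leading constant one and with the optimal remainder $\sigma\sqrt{2\log M}$, up to a term of order $\sigma\sqrt{\log n}$. Finally, we show that the sharp oracle inequality for the squared error, known for affine estimators, fails for convex penalized estimators: already for $M=2$ its remainder must grow as a power of $n$.
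\end{abstract}

\section{Introduction}

Consider the model
\begin{equation}\label{model}
y=f+\xi,\qquad \xi\sim\mathcal N(0,\sigma^2I_n),
\end{equation}
where $f\in\R^n$ is unknown and $\sigma>0$ is known. Given a matrix $\X\in\R^{n\times p}$ and a proper convex function $F:\R^p\to[0,+\infty]$, the corresponding convex penalized estimator of $f$ is
\begin{equation}\label{pen}
\hmu(y)=\X\hat\beta(y),\qquad
\hat\beta(y)\in\argmin_{\beta\in\R^p}\big(|y-\X\beta|^2+2F(\beta)\big),
\end{equation}
where $|\cdot|$ is the Euclidean norm. We assume that the minimum is attained for all $y$. The LASSO, the group LASSO, SLOPE, and the total variation and nuclear norm estimators are of this form.

In practice one has several such estimators $\hmu_1,\dots,\hmu_M$, with different designs, penalties or tuning parameters. The problem treated here is to do as well as the best of them, with an additional squared error of order $\sigma^2\log M$. This order is unavoidable even when the $\hmu_j$ are constant vectors. The difficulty is that the data used to compare the estimators have already been used to compute them.

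For linear and affine estimators the problem is solved, see \cite{Li,Kneip} for selection and \cite{LB,DS,B18} for aggregation. In particular, if $\hmu_j(y)=A_jy+b_j$ with operator norms $\|A_j\|\le1$, Bellec \cite{B18} constructs $\tmu$ such that
\begin{equation}\label{affine}
\E|\tmu-f|^2\le\min_j\E|\hmu_j(y)-f|^2+C\sigma^2\log M.
\end{equation}
For nonlinear estimators the available remainders are larger. In \cite{BGH} they involve the dimension of a linear space approximating the estimator, and in \cite{B16} the number of nonzero coefficients of the LASSO. Bellec and Zhang \cite{BZ} treat arbitrary Lipschitz estimators by minimizing Stein's unbiased risk estimate (SURE). Their remainder in the unsquared error can be of order $\sigma n^{1/4}$, and they show that SURE can indeed lose that much. To our knowledge, it has remained open whether the remainder $\sigma^2\log M$ is attainable for the estimators \eqref{pen}, with leading constant one or with any other absolute constant.

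We answer both questions. The remainder is attainable with every leading constant greater than one, even by selecting one of the given estimators (Theorem~\ref{thm:select}). With leading constant one it is not attainable by any estimator (Theorem~\ref{thm:lower}). The constant one can nevertheless be kept for the square root of the risk, at the price of a term of order $\sigma\sqrt{\log n}$ (Theorem~\ref{thm:agg}). Theorem~\ref{thm:tune} applies the selection rule to a whole regularization path.

Our starting point is an observation of Bellec and Tsybakov \cite{BT}: the map \eqref{pen} is $1$-Lipschitz, so its error concentrates around its median. They used it to extend risk bounds for a single estimator to all confidence levels. We use the Lipschitz property to move an estimator to a higher noise level with almost no change in its error, which frees a part of the information for validation. Concentration around the median then carries the outcome of the validation back to the original data.

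\section{Notation}

A map $\hmu:\R^n\to\R^n$ is called \emph{nonexpansive} if $|\hmu(y)-\hmu(y')|\le|y-y'|$ for all $y,y'$. The risk of an estimator $\tmu$ in the model \eqref{model} is $R(\tmu,f)=\E|\tmu-f|^2$. Estimators may use auxiliary random variables independent of $y$, and probabilities and expectations include this randomization. We write $\Med[Z]$ for a median of $Z$, $a_+=\max(a,0)$, and $e_1,\dots,e_n$ for the canonical basis. The standard normal tail is denoted by $\bar\Phi$, so that $\bar\Phi(h)\le\frac12e^{-h^2/2}$ for $h\ge0$. The letters $C$ and $c$ denote positive absolute constants.

\section{The best convex penalized estimator can be selected}\label{s:select}

In this section we construct the selection rule for an arbitrary family of nonexpansive estimators. We first recall the result of \cite[Section 3]{BT} in the form that we need.

\begin{proposition}[\cite{BT}]\label{prop:BT}
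Every estimator of the form \eqref{pen} is nonexpansive. If $\hmu$ is nonexpansive, $\xi\sim\mathcal N(0,\sigma^2I_n)$ and $Z=|\hmu(f+\xi)-f|$, then
\[
\Pro\big(|Z-\Med[Z]|>\sigma h\big)\le2\bar\Phi(h)\qquad\text{for all }h>0.
\]
\end{proposition}

The upper tail is the one stated in \cite{BT}. The lower tail follows from the same Gaussian concentration inequality applied to $-Z$.

The next proposition is deterministic. It associates with $\hmu$ an estimator that has nearly the same error when the noise is multiplied by $1/\rho$.

\begin{proposition}\label{prop:transfer}
Let $\hmu$ be nonexpansive and let $0<\rho\le1$.
\begin{itemize}
\item[(i)] For every $u\in\R^n$, the equation $a=\hmu(\rho u+(1-\rho)a)$ has a unique solution $a=\hmu^{\rho}(u)$, and the map $\hmu^\rho$ is nonexpansive.
\item[(ii)] For all $f,\xi\in\R^n$,
\begin{equation}\label{transfer}
\rho\,|\hmu^\rho(f+\xi/\rho)-f|\ \le\ |\hmu(f+\xi)-f|\ \le\ (2-\rho)\,|\hmu^\rho(f+\xi/\rho)-f|.
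\end{equation}
\item[(iii)] If $\hmu$ is the estimator \eqref{pen} with penalty $F$, then $\hmu^\rho$ is the estimator \eqref{pen} with penalty $F/\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
The map $a\mapsto\hmu(\rho u+(1-\rho)a)$ is a contraction, so it has a unique fixed point. The fixed points $a,a'$ associated with $u,u'$ satisfy $|a-a'|\le\rho|u-u'|+(1-\rho)|a-a'|$. This proves (i).

Let $u=f+\xi/\rho$ and $a=\hmu^\rho(u)$. Then $a=\hmu\big(f+\xi+(1-\rho)(a-f)\big)$, and hence
\[
|a-\hmu(f+\xi)|\le(1-\rho)|a-f|.
\]
Both inequalities in (ii) follow by the triangle inequality.

For (iii), let $u$ be arbitrary, $a=\hmu^\rho(u)$, $w=\rho u+(1-\rho)a$ and $\hat\beta=\hat\beta(w)$, so that $\X\hat\beta=a$. The optimality condition for \eqref{pen} states that $\X^T(w-a)=\rho\,\X^T(u-\X\hat\beta)$ belongs to the subdifferential $\partial F(\hat\beta)$. This is also the optimality condition for the data $u$ and the penalty $F/\rho$. The fitted value is unique by strict convexity of the squared norm.
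\end{proof}

We now define the rule. Fix $\eps\in(0,1]$ and set $\rho=2/(2+\eps)$. Draw $\zeta\sim\mathcal N(0,\sigma^2I_n)$ independently of $y$, and let
\begin{equation}\label{rule}
u=y+\frac{\sqrt{1-\rho^2}}{\rho}\,\zeta,\qquad
v=y-\frac{\rho}{\sqrt{1-\rho^2}}\,\zeta,\qquad
\hat\jmath\in\argmin_{1\le j\le M}|v-\hmu_j^\rho(u)|.
\end{equation}
The output is $\hmu_{\hat\jmath}(y)$, computed from the original data. For the estimators \eqref{pen}, the rule fits each candidate to $u$ with its penalty divided by $\rho$, validates on $v$, and refits the winner to $y$ with its original penalty.

\begin{theorem}\label{thm:select}
Let $\hmu_1,\dots,\hmu_M$ be nonexpansive and let $\hat\jmath$ be defined by \eqref{rule}. For all $f\in\R^n$ and all $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}\label{select}
|\hmu_{\hat\jmath}(y)-f|\le(1+\eps)\min_j|\hmu_j(y)-f|+10\,\sigma\sqrt{\frac{2\log(3M/\delta)}{\eps}}.
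\end{equation}
Furthermore,
\begin{equation}\label{selectE}
\big(\E|\hmu_{\hat\jmath}(y)-f|^2\big)^{1/2}\le(1+\eps)\big(\E\min_j|\hmu_j(y)-f|^2\big)^{1/2}+10\,\sigma\sqrt{\frac{2\log(3eM)}{\eps}}.
\end{equation}
\end{theorem}

\begin{proof}
The vectors $\xi'=\rho\xi+\sqrt{1-\rho^2}\,\zeta$ and $\xi''=\sqrt{1-\rho^2}\,\xi-\rho\zeta$ are independent with law $\mathcal N(0,\sigma^2I_n)$, and
\[
u=f+\xi'/\rho,\qquad v=f+\xi''/\sqrt{1-\rho^2}.
\]
Set $a_j=\hmu_j^\rho(u)$, $Z_j=|\hmu_j(f+\xi)-f|$ and $Z_j'=|\hmu_j(f+\xi')-f|$. The variables $Z_j$ and $Z'_j$ have the same law, and we denote by $m_j$ a common median. Let $k$ minimize $m_j$, and let $h=\sqrt{2\log(3M/\delta)}$. Consider the event on which, for all $j$,
\[
|Z_j-m_j|\le\sigma h,\qquad |Z_j'-m_j|\le\sigma h,\qquad \langle\xi'',a_j-a_k\rangle\le\sigma h\,|a_j-a_k|.
\]
The index $k$ is deterministic and the $a_j$ are independent of $\xi''$. By Proposition~\ref{prop:BT} and the union bound, this event has probability at least $1-5M\bar\Phi(h)\ge1-\delta$. We argue on this event.

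Expanding the inequality $|v-a_{\hat\jmath}|^2\le|v-a_k|^2$ gives
\[
|a_{\hat\jmath}-f|^2-|a_k-f|^2\le\frac{2\langle\xi'',a_{\hat\jmath}-a_k\rangle}{\sqrt{1-\rho^2}}
\le\frac{2\sigma h}{\sqrt{1-\rho^2}}\big(|a_{\hat\jmath}-f|+|a_k-f|\big).
\]
Thus $|a_{\hat\jmath}-f|\le|a_k-f|+2\sigma h/\sqrt{1-\rho^2}$. We apply the right inequality of \eqref{transfer} to $\hmu_{\hat\jmath}$ and the left one to $\hmu_k$, and obtain
\[
Z'_{\hat\jmath}\le\frac{2-\rho}{\rho}\,Z_k'+\frac{2(2-\rho)}{\sqrt{1-\rho^2}}\,\sigma h
\le(1+\eps)Z_k'+\frac{4\sigma h}{\sqrt\eps}.
\]
Here we used that $(2-\rho)/\sqrt{1-\rho^2}=2(1+\eps)/\sqrt{\eps(4+\eps)}\le2/\sqrt\eps$. Passing through the medians, we have
\[
Z_{\hat\jmath}\le Z'_{\hat\jmath}+2\sigma h,\qquad Z_k'\le m_k+\sigma h\le\min_jZ_j+2\sigma h.
\]
Since $2+2(1+\eps)+4/\sqrt\eps\le10/\sqrt\eps$, this proves \eqref{select}.

The rule does not depend on $\delta$. Therefore $W=(Z_{\hat\jmath}-(1+\eps)\min_jZ_j)_+$ satisfies
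\[
\Pro\Big(\frac{\eps W^2}{200\sigma^2}>\log(3M)+x\Big)\le e^{-x}\qquad\text{for all }x>0.
\]
Integration and Minkowski's inequality give \eqref{selectE}.
\end{proof}

\begin{remark}
The passage from $y$ to $(u,v)$ is the classical sample cloning \cite{Nem}, which also underlies the coupled bootstrap \cite{OLT}. By itself it compares the estimators at the noise level $\sigma/\rho$, and this is a different problem. For example, at $f=0$, soft thresholding at $\sigma\sqrt{2\log n}$ has risk $O(\sigma^2)$ at the noise level $\sigma$, and risk $\sigma^2n^{1-\rho^2+o(1)}$ at the level $\sigma/\rho$. Proposition~\ref{prop:transfer} removes this obstacle. Its part (i) is a standard construction in fixed point theory \cite{Browder}, and part (iii) is the resolvent identity \cite{Brezis}. The closest statistical result to part (ii) that we know is due to Oymak and Hassibi \cite{OH}. They show that, for a penalty proportional to $\sigma$, the risk divided by $\sigma^2$ is largest in the limit $\sigma\to0$.
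\end{remark}

\section{Application to the tuning of LASSO and related estimators}\label{s:tune}

Let $\hmu_\lambda$ be the estimator \eqref{pen} with penalty $\lambda F$, where $0<\lambda_-\le\lambda\le\lambda_+$. The LASSO corresponds to $F(\beta)=\sum_j|\beta_j|$. Given $\eps\in(0,1]$, consider the grid formed by the points $\lambda_-\exp(k\eps/\sqrt n)$, $k=0,1,\dots$, that do not exceed $\lambda_+$. Its cardinality satisfies
\[
M\le1+\frac{\sqrt n}{\eps}\log\frac{\lambda_+}{\lambda_-}.
\]
Let $\hat\lambda$ minimize $|v-\hmu_{\lambda/\rho}(u)|$ over the grid, with $\rho,u,v$ as in \eqref{rule}.

\begin{theorem}\label{thm:tune}
For every design $\X$, every convex penalty $F$, all $f\in\R^n$ and all $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
|\hmu_{\hat\lambda}(y)-f|\le(1+3\eps)\inf_{\lambda_-\le\lambda\le\lambda_+}|\hmu_\lambda(y)-f|
+14\,\sigma\sqrt{\frac{2\log(6M/\delta)}{\eps}}.
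\]
\end{theorem}

The benchmark is the best point of the realized path, which depends on both $f$ and the noise. The remainder does not depend on $p$, and it depends on $\lambda_+/\lambda_-$ only through a double logarithm. For example, take $\eps=1/\log n$ and $\lambda_+/\lambda_-\le e^n$. If $\inf_\lambda|\hmu_\lambda(y)-f|/(\sigma\log n)\to\infty$ in probability, then
\[
\frac{|\hmu_{\hat\lambda}(y)-f|}{\inf_\lambda|\hmu_\lambda(y)-f|}\to1\qquad\text{in probability}.
\]
This is the type of optimality proved by Li \cite{Li} for ridge regression, here obtained for every convex penalty.

Earlier guarantees for the tuned LASSO are of another kind. The analysis of cross-validation in \cite{CLC} gives rates of convergence under sparsity of the coefficients and eigenvalue conditions on a random design. The bound of \cite{B16} holds for any design, but its remainder in squared error is of order $\sigma^2\hat s\log(ep/\hat s)$, where $\hat s$ is the size of the support of the competing solution. The SURE bound of \cite{BZ} also grows with the degrees of freedom.

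\begin{proof}[Proof of Theorem~\ref{thm:tune}]
Let $\lambda\in[\lambda_-,\lambda_+]$, let $\lambda'$ be the largest grid point not exceeding $\lambda$, and set $r=\lambda'/\lambda\ge1-\eps/\sqrt n$. By Proposition~\ref{prop:transfer}(iii), $\hmu_\lambda(y)=\hmu_{\lambda'}(ry+(1-r)\hmu_\lambda(y))$. As $\hmu_{\lambda'}$ is nonexpansive,
\[
|\hmu_\lambda(y)-\hmu_{\lambda'}(y)|\le(1-r)|y-\hmu_\lambda(y)|\le\frac{\eps}{\sqrt n}\big(|\xi|+|\hmu_\lambda(y)-f|\big).
\]
Let $h=\sqrt{2\log(6M/\delta)}\ge1$. By Gaussian concentration, $|\xi|\le\sigma(\sqrt n+h)$ with probability at least $1-\delta/2$. On this event, the smallest error on the grid is at most
\[
(1+\eps)\inf_\lambda|\hmu_\lambda(y)-f|+2\sigma h.
\]
It remains to apply \eqref{select} at the level $\delta/2$, and to note that $(1+\eps)^2\le1+3\eps$ and $2(1+\eps)\le4/\sqrt\eps$.
\end{proof}

\section{Application to aggregation}\label{s:agg}

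If we average the estimators instead of selecting one, the parameter $\eps$ can be removed.

\begin{theorem}\label{thm:agg}
Let $\hmu_1,\dots,\hmu_M$ be nonexpansive.
\begin{itemize}
\item[(i)] For every $\eps>0$ there is an estimator $\tmu_\eps$ such that, for all $f\in\R^n$,
\begin{equation}\label{agg1}
R(\tmu_\eps,f)\le(1+\eps)\min_jR(\hmu_j,f)+2(1+1/\eps)\,\sigma^2\log M.
\end{equation}
\item[(ii)] There is an estimator $\tmu$ such that, for all $f\in\R^n$,
\begin{equation}\label{agg2}
\sqrt{R(\tmu,f)}\le\min_j\sqrt{R(\hmu_j,f)}+\sigma\Big(\sqrt{2\log M}+2\sqrt{\log n}+5\Big).
\end{equation}
\end{itemize}
\end{theorem}

The best $\eps$ in \eqref{agg1} depends on $f$, and part (ii) adapts to it. The leading constant in \eqref{agg2} cannot be lowered, because the estimator $y$ is minimax on $\R^n$. We show in Section~\ref{s:lower} that the constant $2$ in $\sqrt{2\log M}$ cannot be lowered either.

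For the proof we take $\sigma=1$. Add to $sy$ an independent $n$-dimensional Brownian bridge, $0\le s\le1$. This gives an observable process $X_s=sf+B_s$, where $B$ is a standard Brownian motion. For $0<t<1$, define
\[
a_{j,t}=\hmu_j^{\sqrt t}(X_t/t).
\]
Since $X_t/t=f+z/\sqrt t$ with $z$ standard normal, the left inequality of \eqref{transfer} yields
\begin{equation}\label{fresh}
\E|a_{j,t}-f|^2\le R(\hmu_j,f)/t.
\end{equation}
A \emph{forecast} on $[t,1]$ is a continuous process $(g_s)_{t\le s\le1}$ in $\R^n$, adapted to the filtration of $X$, with $\E\sup_s|g_s|^2<\infty$. Its cost is
\[
D_t(g)=\frac1{1-t}\,\E\int_t^1|g_s-f|^2\,ds.
\]
By Jensen's inequality, the time average of $g$ is an estimator with risk at most $D_t(g)$. The following lemma is the progressive mixture argument of Barron, Catoni and Yang \cite{Barron,Catoni,Yang}, written in continuous time.

\begin{lemma}\label{lem:mix}
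Let $g^1,\dots,g^m$ be forecasts on $[t,1]$, and let $w_1,\dots,w_m>0$ have sum one. There is a forecast $g$, called their mixture, such that
\[
D_t(g)\le D_t(g^i)+\frac{2\log(1/w_i)}{1-t}\qquad\text{for all $i$ and all $f$.}
\]
\end{lemma}

\begin{proof}
Define
\[
L^i_s=\exp\Big(\int_t^s\langle g^i_r,dX_r\rangle-\frac12\int_t^s|g^i_r|^2dr\Big),\qquad
L_s=\sum_iw_iL^i_s,\qquad
g_s=\frac{1}{L_s}\sum_iw_iL^i_sg^i_s.
\]
The laws of $X$ for different $f$ are equivalent, so these processes have versions that do not depend on $f$. The process $g$ is a forecast because $g_s$ is a convex combination of the $g^i_s$. By It\^o's formula, $dL_s=L_s\langle g_s,dX_s\rangle$, and thus $\log L_1=\int_t^1\langle g_s,dX_s\rangle-\frac12\int_t^1|g_s|^2ds$. Consequently,
\[
\E\log L_1=\frac{1-t}{2}\big(|f|^2-D_t(g)\big).
\]
The same identity holds for $L^i$ and $g^i$. The lemma follows from $L_1\ge w_iL^i_1$.
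\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agg}]
For (i), take $t=1/(1+\eps)$, mix the constant forecasts $a_{1,t},\dots,a_{M,t}$ with equal weights, and use \eqref{fresh}.

For (ii), we may assume that $\log M\le n$, since otherwise $\tmu=y$ satisfies \eqref{agg2}. Add the estimator $\hmu_0(y)=y$ to the family, and set $r=\min_{0\le j\le M}\sqrt{R(\hmu_j,f)}\le\sqrt n$. If $g$ is a forecast on $[t,1]$ and $t<t'<1$, define its \emph{compression} to $[t',1]$ by
\[
g'_s=\frac{1}{1-t}\Big(\int_t^{t'}g_q\,dq+(1-t')g_s\Big),\qquad t'\le s\le1.
\]
This is a forecast, and Jensen's inequality gives $D_{t'}(g')\le D_t(g)$.

Let $K=8n$ and $t_k=k/K$, and start from $g^{(0)}=0$ on $[0,1]$. For $k=1,\dots,K-1$, let $g^{(k)}$ be the mixture on $[t_k,1]$ of the compression of $g^{(k-1)}$, with weight $1-K^{-2}$, and of the constant forecasts $a_{0,t_k},\dots,a_{M,t_k}$, each with weight $K^{-2}/(M+1)$. Let $\tmu$ be the time average of $g^{(K-1)}$. Set $b^2=2\log((M+1)K^2)$. Lemma~\ref{lem:mix} and \eqref{fresh} give
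\[
D_{t_k}(g^{(k)})\le\min\Big\{D_{t_{k-1}}(g^{(k-1)})+\frac{2K}{(K^2-1)(K-k)},\ \ \frac{r^2}{t_k}+\frac{b^2}{1-t_k}\Big\}.
\]
The increments in the first bound have sum at most $2K(1+\log K)/(K^2-1)\le1$. Hence
\begin{equation}\label{allk}
R(\tmu,f)\le1+\min_{1\le k<K}\Big(\frac{r^2}{t_k}+\frac{b^2}{1-t_k}\Big).
\end{equation}
Let $S=r+b+1$. We have $b^2\le2\log(128Mn^2)\le12n$, so $S\le K$. The interval $(r/S,(r+1)/S]$ lies in $(0,1)$ and has length at least $1/K$, so it contains some $t_k$. For this $k$ we have $1-t_k\ge b/S$, and \eqref{allk} gives $R(\tmu,f)\le1+rS+bS\le S^2$. Finally, $b\le\sqrt{2\log M}+2\sqrt{\log n}+4$.
\end{proof}

\section{The sharp oracle inequality for the squared error fails}\label{s:lower}

We now show that $\eps$ cannot be set to zero in \eqref{agg1}. Identify $\R^n$, $n=N(N+1)/2$, with the space of symmetric $N\times N$ matrices equipped with the Frobenius norm. Consider the two estimators
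\begin{equation}\label{two}
\hmu_1(y)=0,\qquad
\hmu_2(y)=\argmin_{B\succeq0}\big(|y-B|^2+2\tau\tr B\big)=(y-\tau I)_+,
\end{equation}
where the positive part acts on the eigenvalues. Both are of the form \eqref{pen}. The second is the nuclear norm estimator on the positive semidefinite cone, and the first is its limit as $\tau\to\infty$.

\begin{theorem}\label{thm:lower}
For every sufficiently large $N$ there is $\tau>0$ with the following property. If $0\le\eps\le cN^{-3/4}$ and an estimator $\tmu$ satisfies
\begin{equation}\label{hyp}
R(\tmu,f)\le(1+\eps)\min_{j=1,2}R(\hmu_j,f)+\Delta\qquad\text{for all }f\in\R^n,
\end{equation}
then $\Delta\ge c\,\sigma^2N^{1/8}$.
\end{theorem}

Thus \eqref{affine} does not extend to convex penalized estimators, even if its remainder is multiplied by a power of $\log n$. The proof uses a rank one signal slightly weaker than the one needed to produce an outlying eigenvalue. The estimator $\hmu_2$ gains an amount of order $\sigma^2N^{1/4}$ over $\hmu_1$ on such a signal, although the signal is hard to distinguish from zero.

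By scaling we take $\sigma^2=2/N$. Then $\xi$ is a GOE matrix, and its limiting spectral law is the semicircle law $\varrho$ on $[-2,2]$. Let $\gamma_i$ be the quantile of order $i/N$ of $\varrho$, with $\gamma_0=-2$ and $\gamma_N=2$. We use the following consequence of eigenvalue rigidity \cite[Theorem 2.2]{EYY} and of the bound $\gamma_i-\gamma_{i-1}\le CN^{-2/3}$. For large $N$, on an event $\Omega$ of probability at least $1-N^{-10}$,
\begin{equation}\label{rigid}
|\lambda_i(\xi)-\lambda|\le N^{-3/5}\qquad\text{for all $i$ and all }\lambda\in[\gamma_{i-1},\gamma_i],
\end{equation}
where $\lambda_1\le\dots\le\lambda_N$ denote the eigenvalues. For a small absolute constant $c_0>0$, set
\[
\eta=c_0N^{-1/4},\qquad s=1-\eta,\qquad\tau=2-8\eta^2.
\]

\begin{proposition}\label{prop:gain}
If $c_0$ is small enough and $N$ is large enough, then for every unit vector $x\in\R^N$,
\[
R(\hmu_2,s\,xx^T)\le s^2-\eta^3/32.
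\]
\end{proposition}

\begin{proof}
By orthogonal invariance the risk does not depend on $x$. We take $x$ uniform on the sphere and independent of $\xi$. With $y=\xi+s\,xx^T$,
\begin{equation}\label{expand}
R(\hmu_2,s\,xx^T)=s^2-2s\,\E\,x^T(y-\tau I)_+x+\E|(y-\tau I)_+|^2.
\end{equation}
We bound the cross term by the usual resolvent method for rank one perturbations, cf.\ \cite{BGN}. Asymptotic notation refers to $N\to\infty$ with $c_0$ fixed.

For $a\in\{1/2,1\}$ let $z_a=2+a^2\eta^2$. For $z>2$ we have $\int(z-\lambda)^{-1}d\varrho=(z-\sqrt{z^2-4})/2$. This formula and its derivative give
\[
\int\frac{d\varrho}{z_a-\lambda}=1-a\eta+O(\eta^2),\qquad
\int\frac{d\varrho}{(z_a-\lambda)^2}=\frac{1+o(1)}{2a\eta},\qquad
\int\frac{d\varrho}{(z_a-\lambda)^4}=O(\eta^{-5}).
\]
The last bound follows from the second one, because $z_a-\lambda\ge\eta^2/4$. Since $N^{-3/5}=o(\eta^2)$, the matrix $G_a=(z_aI-\xi)^{-1}$ is positive definite on $\Omega$. By \eqref{rigid}, $N^{-1}\tr G_a^2$ and $N^{-1}\tr G_a^4$ equal the second and third integrals up to a factor $1+o(1)$. Also, $N^{-1}\tr G_a$ differs from the first integral by $O(N^{-3/5}/\eta)=o(\eta)$.

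For a fixed symmetric matrix $A$, the variable $x^TAx$ has mean $N^{-1}\tr A$ and variance at most $2N^{-2}\tr A^2$. Given $\xi$, on $\Omega$, the variances of $x^TG_ax$ and $x^TG_a^2x$ are therefore $O(\eta^3)$ and $O(\eta^{-1})$. By Chebyshev's inequality,
\[
x^TG_ax=1-a\eta+o_P(\eta),\qquad
1-s\,x^TG_ax=(1+a)\eta+o_P(\eta),\qquad
x^TG_a^2x=\frac{1+o_P(1)}{2a\eta}.
\]
The matrix $z_aI-y=G_a^{-1}-s\,xx^T$ is positive definite whenever $G_a$ is positive definite and $s\,x^TG_ax<1$. Taking $a=1/2$, we obtain
\begin{equation}\label{top}
\Pro\big(\lambda_N(y)\le2+\eta^2/4\big)\to1.
\end{equation}

Let $\nu$ be the spectral measure of $y$ at $x$, defined by $\int\varphi\,d\nu=x^T\varphi(y)x$. The identity $(z_1I-y)^{-1}x=G_1x/(1-s\,x^TG_1x)$ yields
\[
\int\frac{d\nu}{z_1-\lambda}=\frac{1+o_P(1)}{2\eta},\qquad
\int\frac{d\nu}{(z_1-\lambda)^2}=\frac{1+o_P(1)}{8\eta^3}.
\]
For $\lambda\le2+\eta^2/4$ we have
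\[
\frac1{(z_1-\lambda)^2}\le\frac1{8\eta^2}\cdot\frac1{z_1-\lambda}+\frac{16}{9\eta^4}\,\mathbf 1\{\lambda\ge2-7\eta^2\}.
\]
Integrating with respect to $\nu$ and using \eqref{top}, we find that $\nu([2-7\eta^2,\infty))\ge(9/256-o_P(1))\eta$. Hence $x^T(y-\tau I)_+x\ge\eta^3/30$ with probability tending to one. This variable is nonnegative, so for large $N$,
\begin{equation}\label{cross}
2s\,\E\,x^T(y-\tau I)_+x\ge\eta^3/16.
\end{equation}

We turn to the last term of \eqref{expand}. By interlacing, $\lambda_i(y)\le\lambda_{i+1}(\xi)$ for $i<N$, so
\[
|(y-\tau I)_+|^2\le(\lambda_N(y)-\tau)_+^2+|(\xi-\tau I)_+|^2.
\]
The law of $\lambda_N(y)$ given $x$ does not depend on $x$, and by \eqref{top} its median is at most $2+\eta^2/4$. It is a $1$-Lipschitz function of $\xi$, so concentration around the median gives $\E(\lambda_N(y)-\tau)_+^2\le C(\eta^4+\sigma^2)=o(\eta^3)$. On $\Omega$,
\[
|(\xi-\tau I)_+|^2\le N\int(\lambda-2+9\eta^2)_+^2\,d\varrho\le CN\eta^7=Cc_0^4\eta^3.
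\]
By the Cauchy--Schwarz inequality, the complement of $\Omega$ contributes at most $N^{-5}(\E|\xi|^4)^{1/2}=O(N^{-4})$. Choose $c_0$ such that $Cc_0^4\le1/64$. Then $\E|(y-\tau I)_+|^2\le\eta^3/32$ for large $N$. Together with \eqref{expand} and \eqref{cross}, this completes the proof.
\end{proof}

The rest of the argument is a constrained risk inequality in the spirit of Brown and Low \cite{BL}, combined with the second moment computation for spiked matrices, cf.\ \cite{PWBM}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f=s\,xx^T$ and $f'=s\,x'x'^T$, where $x,x'$ are independent and uniform on the sphere. Let $\E_0$ be the expectation in the model with zero mean, and define
\[
T(y)=\E_x\Big[f\exp\Big(\frac{\langle f,y\rangle}{\sigma^2}-\frac{|f|^2}{2\sigma^2}\Big)\Big].
\]
Then $\E_0|T|^2=\sigma^2\,\E[Qe^Q]$, where $Q=\langle f,f'\rangle/\sigma^2=s^2N\langle x,x'\rangle^2/2$. For every integer $k\ge1$,
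\[
\E\big(N\langle x,x'\rangle^2\big)^k=\frac{N^k(2k-1)!!}{N(N+2)\cdots(N+2k-2)}\le(2k-1)!!.
\]
So the moments of $Q$ are at most those of $s^2g^2/2$, with $g$ standard normal. Consequently,
\[
\E_0|T|^2\le\frac{\sigma^2s^2}{2(1-s^2)^{3/2}}\le\frac{\sigma^2}{2\eta^{3/2}}.
\]
For any $w\in(0,1/2]$, a change of measure gives
\[
(1-w)R(\tmu,0)+w\,\E_xR(\tmu,f)\ge\tfrac12\E_0|\tmu|^2-2w\,\E_0\langle\tmu,T\rangle+ws^2
\ge ws^2-\frac{w^2\sigma^2}{\eta^{3/2}}.
\]
Suppose that $\eps\le\eta^3/64$. We have $R(\hmu_1,0)=0$, so \eqref{hyp} and Proposition~\ref{prop:gain} bound the left hand side by $\Delta+w(s^2-\eta^3/64)$. Hence
\[
\Delta\ge\frac{w\eta^3}{64}-\frac{w^2\sigma^2}{\eta^{3/2}}.
\]
Take $w=\eta^{9/2}/(128\sigma^2)$, which tends to zero. Then $\Delta\ge2^{-16}\sigma^2N^2\eta^{15/2}\ge c\,\sigma^2N^{1/8}$.
\end{proof}

We end this section with two simpler lower bounds. Both use the classical single spike prior, cf.\ \cite{J}. From now on $\sigma=1$.

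\begin{lemma}\label{lem:spike}
Let $f$ be uniform on $\{ae_1,\dots,ae_N\}\subset\R^N$, where $a>0$. For every $h>0$, the Bayes risk is at least $a^2\big(1-\bar\Phi(h)-e^{a^2/2+ah}/N\big)$.
\end{lemma}

\begin{proof}
Let $p_i(y)$ be the posterior probability of $ae_i$, and let $\E_1$ be the expectation under $f=ae_1$. The Bayes risk equals $a^2(1-\E\sum_ip_i^2)=a^2(1-\E_1p_1)$. On the event $\{y_1\le a+h\}$, the likelihood ratio of $ae_1$ to $0$ is at most $e^{a^2/2+ah}$. Thus $\E_1p_1\le\bar\Phi(h)+e^{a^2/2+ah}\,\E_0p_1$, and $\E_0p_1=1/N$ by symmetry.
\end{proof}

With $h=(\log N)^{1/4}$ and $a=\sqrt{2\log N}-2h$, this bound is $(2-o(1))\log N$. Take the product of $N$ such problems, and let the $\hmu_j$ be the constant estimators equal to the possible means. Then $n=N^2$, $M=N^N$, the best candidate has risk zero, and every estimator has maximal risk at least $(2-o(1))\log M$. Since $\log n=o(\log M)$, the term $\sqrt{2\log M}$ in \eqref{agg2} is optimal, constant included. The same example shows that the order $\sqrt{\log M}$ in \eqref{selectE} is optimal.

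The last result shows that some restriction on the estimators, such as the Lipschitz property, is needed whatever the leading constant.

\begin{proposition}\label{prop:nonlip}
For arbitrarily large $M$ there are an integer $n$, a set $\Theta\subset\R^n$ and estimators $\hmu_1,\dots,\hmu_M$ such that $\min_jR(\hmu_j,f)\le4$ for all $f\in\Theta$, while
\[
\inf_{\tmu}\max_{f\in\Theta}R(\tmu,f)\ge\frac{c\,(\log M)^2}{\log\log M}.
\]
\end{proposition}

\begin{proof}
For large $a$, let $b=4\sqrt{\log a}$, $N=\lfloor e^{(a-b)^2/2}\rfloor$, $M=\lceil e^{2ab}\rceil$, $n=MN$ and $\Theta=\{ae_1,\dots,ae_n\}$. Split the coordinates into $M$ blocks of size $N$. Let $\hmu_j(y)=ae_i$, where $i$ maximizes $y_i$ in block $j$. If the nonzero coordinate of $f\in\Theta$ lies in block $j$, then
\[
\Pro(\hmu_j\ne f)\le\bar\Phi(b/2)+N\bar\Phi(a-b/2)\le2e^{-b^2/8}=2/a^2,
\]
so $R(\hmu_j,f)\le4$. On the other hand, $\log n\ge a^2/2+ab$, and Lemma~\ref{lem:spike} with $h=1$ bounds the minimax risk from below by $a^2/2$. It remains to note that $a\le\log M\le9a\sqrt{\log a}$.
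\end{proof}

\section{Generalizations and extensions}

Theorems~\ref{thm:select} and~\ref{thm:agg} use only the Lipschitz property. One family can therefore contain, besides the estimators \eqref{pen}, projections onto closed convex sets, linear smoothers of norm at most one, and compositions or convex combinations of such maps. In general $\hmu^\rho$ is computed by iterating the contraction of Proposition~\ref{prop:transfer}(i). Theorems~\ref{thm:select} and~\ref{thm:tune} also hold for Gaussian noise with a known covariance matrix $\Sigma$. It suffices to draw $\zeta$ from $\mathcal N(0,\Sigma)$ and to let $\sigma^2$ be the largest eigenvalue of $\Sigma$.

Some finer questions are not settled here. For $M=2$, let $\Delta(\eps)$ be the smallest remainder that is attainable in \eqref{hyp} in all dimensions and for all pairs of convex penalized estimators. Theorems~\ref{thm:agg} and~\ref{thm:lower} give
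\[
c\,\sigma^2\eps^{-1/6}\le\Delta(\eps)\le C\sigma^2\eps^{-1}
\]
for small $\eps$, and we do not know the exact exponent. We also do not know whether the term $\sqrt{\log n}$ in \eqref{agg2} is needed. Finally, the cloning step relies on Gaussian noise of known variance, and other noise models would require a different argument.

\end{document}
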